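# A short proof of the AJ conjecture for the Teichmüller TQFT of the knots $4_1$ and $5_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen and Malusà proved that the level-$N$ Andersen–Kashaev invariants of $4_1$ and $5_2$ have, up to a right factor $Q-1$, the same minimal recursion operators as the inhomogeneous coloured Jones recursions. Their proof uses non-commutative elimination by computer, a two-parameter family of contours, and the irreducibility of the $A$-polynomial. We give a short proof by hand that uses none of these. It also proves minimality at each individual value of the quantum parameter, including the case where $q$ is a root of unity.

## 1. The theorem

### The invariants

Fix an odd integer $N\ge1$ and $b\in\mathbb C$ with $|b|=1$, $\operatorname{Re}b>0$ and $\operatorname{Im}b\ge0$. Let $\mathbb A=\mathbb C\times\mathbb Z/N\mathbb Z$. For $x=(x',n)\in\mathbb A$, the symbols $\operatorname{Re}x$ and $\operatorname{Im}x$ refer to $x'$. Put

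$$\kappa=\frac{\operatorname{Re}b}{\sqrt N},\qquad s=e^{\pi i(b^2+1)/N},\qquad q=s^2,\qquad \delta=\Big(-\frac{ib}{\sqrt N},\,1\Big),$$

$$Q(x)=e^{-2\pi bx'/\sqrt N+2\pi in/N},\qquad \langle x\rangle=e^{\pi ix'^2-\pi in(n+N)/N},\qquad h(x)=e^{-2\pi\kappa x'}.$$

Let $Q$ also denote multiplication by $Q(x)$, and let $(Ef)(x)=f(x+\delta)$. Then $EQ=qQE$ and $Eh=sh$.

The level-$N$ quantum dilogarithm [AK2, AMz] is a product of translates of Faddeev's function $\Phi_b$:

$$\varphi(x)=\prod_{j=0}^{N-1}\Phi_b\Big(\frac{x'}{\sqrt N}+i\Big(1-\frac1N\Big)\operatorname{Re}b-\frac{ij}{bN}-ib\Big\{\frac{j-n}{N}\Big\}\Big),$$

where braces denote the fractional part. For real $x'$, the two invariants are

$$J_{4_1}(x)=h(x)^2\int\frac{\varphi(x-y)\langle y\rangle^2}{\varphi(y)\langle x-y\rangle^2}\,dy,\qquad
J_{5_2}(x)=\frac{h(x)}{\langle x\rangle}\int\frac{\langle y\rangle\,dy}{\varphi(y+x)\varphi(y)\varphi(y-x)}. \tag{1}$$

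Here $\int$ is $N^{-1/2}$ times the sum of the improper integrals over the $N$ real lines in $\mathbb A$.

Andersen and Malusà [AM] consider the operators $\sum a_j(q,Q)E^j$ that annihilate $J_K$. They define $\widehat A^{\mathbb C}_K$ to be the nonzero one of least order whose coefficients are coprime integer polynomials. It is unique up to a unit. Here $q$ is treated as an indeterminate: one either lets $b$ vary or fixes $b$ with $q$ transcendental.

### The operators

Write $d_j=q^jQ^2-1$ and define

$$L_{4_1}=q^2Q^2d_1E^2-d_2\big(q^4Q^4-q^3Q^3-(q^3+q)Q^2-qQ+1\big)E+q^2Q^2d_3,$$

$$L_{5_2}=d_1d_2E^3+q\,d_1d_4P_2E^2-q^5Q^2d_2d_5P_1E+q^9Q^7d_4d_5,$$

where

$$\begin{aligned}
P_1&=q^6Q^5-2q^5Q^4-q^2(q^3+1)Q^3+q(q^3-q^2-q+1)Q^2+qQ-1,\\
P_2&=q^9Q^5-q^7Q^4-q^4(q^3-q^2-q+1)Q^3+q^2(q^3+1)Q^2+2q^2Q-1.
\end{aligned}$$

Garoufalidis and Sun [GS, Theorem 1] computed the operator of the minimal inhomogeneous recursion for the coloured Jones polynomial of each knot. If $L_K=\sum c_jE^j$, their formulas read

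$$\widehat A^{\rm nh}_K=\sum_j(q^jQ-1)\,c_jE^j. \tag{2}$$

The classical $A$-polynomials [HS] are

$$\begin{aligned}
A_{4_1}&=m^4\ell^2-(m^8-m^6-2m^4-m^2+1)\ell+m^4,\\
A_{5_2}&=\ell^3+(m^{10}-m^8+2m^4+2m^2-1)\ell^2-m^4(m^{10}-2m^8-2m^6+m^2-1)\ell+m^{14}.
\end{aligned}$$

**Theorem.** *Let $(K,r)$ be $(4_1,2)$ or $(5_2,3)$.*

*(a) For every $b$ and $N$, the function $J_K$ extends to an entire function on $\mathbb A$, and $L_KJ_K=0$.*

*(b) For every $b$ and $N$, no nonzero operator of order less than $r$ with coefficients in $\mathbb C(Q)$ annihilates $J_K$. Hence $L_K$ generates the annihilator of $J_K$ over $\mathbb C(Q)$.*

*(c) We have $\widehat A^{\mathbb C}_K=L_K$, and*

$$\widehat A^{\mathbb C}_K\cdot(Q-1)=\widehat A^{\rm nh}_K,\qquad
\widehat A^{\mathbb C}_K\big|_{q=1,\;Q=m^2,\;E=\ell}=(m^4-1)^{r-1}A_K(m,\ell).$$

Parts (a) and (c) are the main theorem of [AM], namely their Conjecture 1 for these two knots. We have corrected two misprints. The factor in the classical limit is stated as it is obtained in their proofs. Also, their transcription of $\widehat A^{\rm nh}_{4_1}$ from [GS] omits a factor $qQ-1$ in the middle coefficient.

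### Previous proofs and what is new

The proof in [AM] follows Dimofte's elimination method [D]. A variable is eliminated from a non-commutative ideal using the program Singular, and the result is certified by long operator identities in four generators. Contours and convergence regions depending on two parameters then justify the shifts under the integral. Minimality is deduced by setting $q=1$ and using the irreducibility of $A_K$, with $J_K\ne0$ taken for granted. That paper also derives $E$ and $Q$ from geometric quantisation, which is a separate result not needed for the theorem.

Garoufalidis, Gu and Mariño [GGM] later obtained the operators for $N=1$, with an additional "descendant" parameter. They factorise the integrals into $q$-series and determine the $q$-holonomic module of those series. Duan and Gu [DG] extended the factorisation to higher levels.

The proof below makes three changes.

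1. **The equations are derived by hand.** For $4_1$ we combine three instances of one three-term relation. For $5_2$ the symmetry $x\mapsto-x$ reduces the elimination to one identity between quadratic polynomials. No certificates or $q$-series are needed.
2. **One contour, up to translation, serves both knots.** All integrands have Gaussian decay on it, so there are no convergence regions to track.
3. **Minimality is read off from the growth of $J_K$.** This replaces the irreducibility theorem and proves $J_K\neq0$. It also gives (b), which is stronger than the minimality statement in [AM].

The individual tools are standard. The moments in §3 are descendant integrals in the sense of [GGM], and residue expansions of state integrals appear in [GK]. The last step is the usual valuation criterion for linear independence, as used for example in [JP].

## 2. The contour

Put $\psi=1/\varphi$ and $z=z(y)=s/Q(y)$. From now on, $Q$ without an argument means $Q(x)$. Directly from the definitions,

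$$z(y-x)=Qz,\qquad z(y-\delta)=qz,\qquad \langle y-\delta\rangle=-z^{-1}\langle y\rangle. \tag{3}$$

We use four standard properties of the quantum dilogarithm. See [AK1, Appendix A] for $\Phi_b$ and [AMz, §3] for level $N$. Property (D4) passes from $\Phi_b$ to $\varphi$ factor by factor.

- **(D1)** $\psi(y-\delta)=(1-z)\psi(y)$.
- **(D2)** $\psi(y)\psi(-y)=\zeta\langle y\rangle^{-1}$ for a constant $\zeta\ne0$.
- **(D3)** $\psi$ is meromorphic. Counted with multiplicity, its poles are the points
$$p_{\alpha\beta}=\big(-i\kappa-i(\alpha b+\beta\bar b)/\sqrt N,\ \alpha-\beta\big),\qquad\alpha,\beta\in\mathbb Z_{\ge0},$$
and its zeros are the points $-p_{\alpha\beta}$. In particular $\operatorname{Im}p_{\alpha\beta}=-\kappa(1+\alpha+\beta)$, and $p_{00}$ is a simple pole.
- **(D4)** For some $\varepsilon>0$, $\psi(y)\to1$ as $\operatorname{Re}y\to-\infty$ in the sector $|\operatorname{Im}y|\le2\varepsilon|\operatorname{Re}y|$.

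Write $t_+=\max(t,0)$. By (D2) and (D4),

$$\log|\langle y\rangle|=-2\pi\operatorname{Im}y\,\operatorname{Re}y,\qquad
\log|\psi(y)|=2\pi\operatorname{Im}y\,(\operatorname{Re}y)_++O(1). \tag{4}$$

The second formula holds far out in both sectors $|\operatorname{Im}y|\le2\varepsilon|\operatorname{Re}y|$. By (D3), it therefore holds on every horizontal line with $\operatorname{Im}y\notin\kappa\mathbb Z$, locally uniformly in $\operatorname{Im}y$.

By (D2), the integrands in (1) are

$$F_{4_1}=\zeta^{-1}\cdot\langle y\rangle^2\psi(y)\cdot\frac{\psi(y-x)}{\langle y-x\rangle},\qquad
F_{5_2}=\langle y\rangle\psi(y)\,\psi(y-x)\,\psi(y+x).$$

Call a function of $y$ *admissible* if it is the product of a Laurent polynomial in $z$, at least two translates of $\psi$, and translates of $\langle\cdot\rangle^{\pm1}$ whose exponents sum to $1$. Both integrands are admissible.

Let $\Gamma=\{t-i\varepsilon|t|:t\in\mathbb R\}\times\mathbb Z/N\mathbb Z$. Shrink $\varepsilon$ so that all the $p_{\alpha\beta}$ lie below $\Gamma$. For admissible $f$, define $\int f$ by integrating over any translate of $\Gamma$ that passes above all poles of $f$, with the same factor $N^{-1/2}$.

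**Lemma 1.** *This integral converges, does not depend on the translate, and satisfies*

$$\int f(y-\delta)\,dy=\int f(y)\,dy. \tag{5}$$

*The function $G_K(x)=\int F_K\,dy$ is entire, and for real $x'$ it equals the integral in (1).*

*Proof.* By (4), $|f|\le\exp(-2\pi\varepsilon t^2+O(|t|))$ as $t=\operatorname{Re}y\to\pm\infty$ within a bounded distance of $\Gamma$. This gives convergence. Cauchy's theorem gives independence of the translate, and (5) follows.

For $x$ in a bounded set, one translate works and the bound is uniform. So $G_K$ is entire.

For real $x'$, all poles lie below the real lines. On the vertical segments $\operatorname{Re}y=\pm R$ joining the real lines to the contour, (4) gives $|F_K|=O(e^{-\pi R|\operatorname{Im}y|})$ for large $R$. These segments contribute $O(1/R)$, so the two integrals agree. ∎

The next two sections use only (3), (D1) and (5). All identities there are between meromorphic functions of $x$.

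## 3. The equation for $4_1$

Put $m_k=h(x)^2\int z^kF_{4_1}\,dy$, so that $J=J_{4_1}=m_0$. Under $y\mapsto y-\delta$,

- the factor $\langle y\rangle^2\psi(y)$ is multiplied by $z^{-2}(1-z)$;
- the factor $\psi(y-x)/\langle y-x\rangle$ is multiplied by $Qz(Qz-1)$.

The substitution $x\mapsto x+\delta$ shifts only the second factor. The substitution $(x,y)\mapsto(x-\delta,y-\delta)$ shifts only the first. Since $E(h^2)=qh^2$, we get

$$EJ=qQ(Qm_2-m_1),\qquad E^{-1}J=q^{-1}(m_{-2}-m_{-1}).$$

Shifting both factors and using (5) gives

$$Qm_{k+1}+m_{k-1}=(1+Q-q^{-k}Q^{-1})\,m_k. \tag{6}$$

The cases $k=1$ and $k=-1$ remove $m_2$ and $m_{-2}$:

$$EJ+qQJ=d_1m_1,\qquad E^{-1}J+q^{-1}QJ=d_{-1}Q^{-1}m_{-1}.$$

The case $k=0$ now reads

$$\frac{EJ+qQJ}{d_1}+\frac{E^{-1}J+q^{-1}QJ}{d_{-1}}=(1+Q^{-1}-Q^{-2})J.$$

Multiply by $Q^2d_1d_{-1}$ and put $\tau=q+q^{-1}$. This gives

$$\begin{aligned}
Q^2d_{-1}EJ+Q^2d_1E^{-1}J&=\big[(Q^2+Q-1)(Q^4-\tau Q^2+1)-Q^3(2Q^2-\tau)\big]J\\
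&=d_0\,(Q^4-Q^3-\tau Q^2-Q+1)\,J.
\end{aligned}$$

Apply $E$, which replaces $Q$ by $qQ$ and $d_j$ by $d_{j+2}$. The result is $L_{4_1}J=0$.

## 4. The equation for $5_2$

We seek a relation among $G_j=G_{5_2}(x+j\delta)$ for $j=0,1,2,3$. We express all four through one integrand lying halfway between those of $G_1$ and $G_2$. For a Laurent polynomial $p(z)$, write

$$[p]=\int p(z)\,\langle y\rangle\psi(y)\cdot\psi(y-x-\delta)\cdot\psi(y+x+2\delta)\,dy.$$

Put $u=qQ$ and $v=q^{-2}Q^{-1}$, so that $quv=1$. Under $y\mapsto y-\delta$, the three factors after $p(z)$ are multiplied by $1-z^{-1}$, $1-uz$ and $1-vz$ respectively. So (5) says

$$[p(z)]=\big[p(qz)(1-z^{-1})(1-uz)(1-vz)\big]. \tag{7}$$

By (D1), after substituting $y\mapsto y-\delta$ in $G_3$ and $G_0$,

$$\begin{aligned}
G_2&=[1-uz],&\qquad G_3&=\big[(1-z^{-1})(1-uz)(1-quz)(1-q^2uz)\big],\\
G_1&=[1-vz],& G_0&=\big[(1-z^{-1})(1-vz)(1-qvz)(1-q^2vz)\big].
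\end{aligned}$$

These formulas and (7) are symmetric under $u\leftrightarrow v$, $G_j\leftrightarrow G_{3-j}$. Hence each of their consequences has a mirror image. The left column gives, for any $c$ independent of $y$,

$$(u-v)[1-cz]=(u-c)G_1-(v-c)G_2. \tag{8}$$

**Elimination.** Let $D(u)=(1-q^2u^2)(1-q^3u^2)$. Comparing coefficients of $z$ and using $quv=1$ shows that

$$(1-quz)(1-q^2uz)=(1-vz)(1-q^4u^3z)+vD(u)\,z.$$

Insert this in $G_3$ and apply (7) to the first term:

$$G_3=[1-q^3u^3z]+D(u)\big[(z-1)(v-z/q)\big].$$

Divide by $D(u)$ and subtract the mirror image. The terms in $z^2$ cancel, leaving

$$\frac{G_3-[1-q^3u^3z]}{D(u)}-\frac{G_0-[1-q^3v^3z]}{D(v)}=(u-v)[1-z]. \tag{9}$$

By (8), every bracket in (9) is a combination of $G_1$ and $G_2$. So (9) is a third-order equation, and it remains to read off its coefficients.

**The coefficients.** By (8), the right side of (9) is $(u-1)G_1-(v-1)G_2$, and

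$$\frac{[1-q^3u^3z]}{D(u)}=\frac1{u-v}\left(\frac{u}{1-q^2u^2}\,G_1-\frac{v(1+q^2u^2)}{1-q^3u^2}\,G_2\right).$$

Using this formula and its mirror image, (9) becomes

$$\frac{G_3}{D(u)}+C(u)\,G_2=\frac{G_0}{D(v)}+C(v)\,G_1, \tag{10}$$

where

$$C(u)=v-1+\frac{v}{u-v}\left(\frac{1+q^2u^2}{1-q^3u^2}-\frac1{1-q^2v^2}\right).$$

Substitute $v=1/(qu)$. Then $v/(u-v)=1/(qu^2-1)$, and the expression in parentheses is

$$\frac{1+q^2u^2}{1-q^3u^2}+\frac{u^2}{1-u^2}=\frac{(1-qu^2)(1+qu^2+q^2u^2)}{(1-u^2)(1-q^3u^2)}.$$

Therefore

$$C(u)=\frac1{qu}-1-\frac{1+qu^2+q^2u^2}{(1-u^2)(1-q^3u^2)}=-\frac{P(u)}{qu(1-u^2)(1-q^3u^2)},$$

with

$$P(u)=q^4u^5-q^3u^4-q(q^3-q^2-q+1)u^3+(q^3+1)u^2+2qu-1.$$

Term by term, $P(u)=P_2$ and $P(v)=-q^{-6}Q^{-5}P_1$. Hence

$$D(u)=d_4d_5,\qquad C(u)=-\frac{P_2}{q^2Q\,d_2d_5},\qquad C(v)=\frac{P_1}{d_1d_4},\qquad D(v)=\frac{d_1d_2}{q^3Q^4}.$$

Finally, $J=J_{5_2}=gG_0$, where $g=h/\langle x\rangle$ satisfies $Eg=-qQg$. Thus

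$$EJ=-qQ\,gG_1,\qquad E^2J=q^3Q^2gG_2,\qquad E^3J=-q^6Q^3gG_3.$$

Multiplying (10) by $-q^6Q^3g$ gives

$$\frac{E^3J}{d_4d_5}+\frac{qP_2\,E^2J}{d_2d_5}-\frac{q^5Q^2P_1\,EJ}{d_1d_4}+\frac{q^9Q^7J}{d_1d_2}=0.$$

After clearing denominators this is $L_{5_2}J=0$. Part (a) is proved.

## 5. Minimality

Let $\eta$ be an irrational real number. We measure growth along the rays $x=(-\xi-i\kappa\eta,\,n)$, $\xi\to+\infty$, by the *rate*

$$\lambda_\eta(f)=\limsup_{\xi\to+\infty}\frac{\log\max_n|f(x)|}{2\pi\kappa\xi}.$$

If one term of a finite sum has a strictly larger rate than all the others, then the sum has that rate. Since $\operatorname{Im}\delta=-\kappa$ and $|Q|$ is a constant times $e^{2\pi\kappa\xi}$, we also have

$$\lambda_\eta(Ef)=\lambda_{\eta+1}(f),\qquad \lambda_\eta\big(a(Q)f\big)=\deg a+\lambda_\eta(f)\quad\text{for }0\ne a\in\mathbb C(Q). \tag{11}$$

**Lemma 2.** *For irrational $\eta$, we have $\lambda_\eta(J_{4_1})=2|\eta|$ and $\lambda_\eta(J_{5_2})=\max(0,\,2\eta,\,5\eta-1)$.*

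*Proof.* We lower the contour and show that one residue dominates. Write $y'=t-i\kappa T$. By (4), $\log|F_K|=2\pi\kappa S_K+O(1)$, where

$$\begin{aligned}
S_{4_1}&=T(2t-t_+)-(T-\eta)\big(t+\xi+(t+\xi)_+\big),\\
S_{5_2}&=T(t-t_+)-(T-\eta)(t+\xi)_+-(T+\eta)(t-\xi)_+.
\end{aligned}$$

Let $M=\max(\xi,|t|)$. In both formulas the coefficient of $T$ is at most $-(-t)_+-(t+\xi)_+\le-M$. The coefficient of $\eta$ has absolute value at most $4M$. So for $T\ge0$,

$$S_K\le-(T-4|\eta|)M. \tag{12}$$

Move the contour to the horizontal lines $T=T_0$, for a large $T_0\in\frac12+\mathbb Z$. This is allowed because, far out between these lines and the contour, we have $T\ge T_0$ and (12) gives exponential decay. Thus $G_K$ is a constant times a finite sum of residues, plus the integral over the lines. By (12), that integral has rate at most $4|\eta|-T_0$, which is as negative as we wish.

The poles lie at $y=p_{\alpha\beta}+jx$, with $j\in\{1,0\}$ for $4_1$ and $j\in\{1,0,-1\}$ for $5_2$. Put $k=1+\alpha+\beta$. At such a pole, $t=-j\xi+O(1)$ and $T=k+j\eta$. So $S_K=\sigma\xi+O(1)$, with $\sigma$ given by this table:

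| | $j=1$ | $j=0$ | $j=-1$ |
|---|---|---|---|
| $4_1$ | $-2\eta-2k$ | $2\eta-2k$ | |
| $5_2$ | $-\eta-k$ | $\eta-k$ | $4\eta-2k$ |

Write $F_K=\psi(y-jx)F^*$. The first factor does not depend on $\xi$ in the local coordinate $y-jx$. Since $\eta$ is irrational, the other factors $\psi$ have no zeros or poles on the horizontal line through our pole. Hence, on a disc of small fixed radius $\rho$ about the pole, $F^*$ is holomorphic and

$$\log|F^*|=2\pi\kappa\xi\,(\sigma+O(\rho))+O(1).$$

Integrating around the disc and letting $\rho\to0$ shows that the residue has rate at most $\sigma$.

For $k=1$ there is exactly one pole for each $j$, and it is simple. Its residue is a nonzero constant times the value of $F^*$ at the pole, so its rate is exactly $\sigma$.

In each row the entries with $k=1$ are distinct, because $\eta$ is irrational. Every entry strictly decreases with $k$. So a single residue dominates, and

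$$\lambda_\eta(G_{4_1})=2|\eta|-2,\qquad \lambda_\eta(G_{5_2})=\max(-\eta-1,\ \eta-1,\ 4\eta-2).$$

The prefactors $h^2$ and $h/\langle x\rangle$ add $2$ and $1+\eta$ respectively. ∎

**Proof of (b).** Choose an irrational $\eta\in(0,\frac13)$. By Lemma 2 and (11):

- for $4_1$, the functions $E^{-1}J$ and $J$ have rates $2-2\eta$ and $2\eta$;
- for $5_2$, the functions $E^{-1}J$, $J$ and $EJ$ have rates $0$, $2\eta$ and $5\eta+4$.

In each case the rates are distinct modulo $\mathbb Z$. By (11), a nontrivial $\mathbb C(Q)$-linear combination of these functions has exactly one term of largest rate, so it is nonzero. Applying $E$ shows that $J,\dots,E^{r-1}J$ are linearly independent over $\mathbb C(Q)$.

Now divide any annihilating operator on the right by $L_K$. The remainder annihilates $J$ and has order less than $r$, so it is zero. ∎

**Proof of (c).** A nonzero operator over $\mathbb Q(q,Q)$ stays nonzero when $q$ takes a transcendental value. So (a) and (b) show that $L_K$ also has least order over $\mathbb Q(q,Q)$.

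Its coefficients are coprime, because the polynomials $d_j$ are pairwise coprime. For $5_2$ the two outer coefficients are already coprime. For $4_1$ their greatest common divisor is $q^2Q^2$, and the middle coefficient has constant term $1$. Hence $\widehat A^{\mathbb C}_K=L_K$.

Since $E^j(Q-1)=(q^jQ-1)E^j$, formula (2) says $L_K\cdot(Q-1)=\widehat A^{\rm nh}_K$. At $q=1$, $Q=m^2$ and $E=\ell$, every $d_j$ becomes $m^4-1$, and $L_K$ becomes $(m^4-1)^{r-1}A_K$ term by term. ∎
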